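\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{\sc Theorem}[section]
\newtheorem{Prop}[Theo]{\sc Proposition}
\newtheorem{Lemm}[Theo]{\sc Lemma}
\newtheorem{Rema}[Theo]{\sc Remark}
\newcommand{\Proof}[1]{\smallskip\noindent\textit{Proof of #1:}\ }
\newcommand{\QED}{\quad\textrm{Q.E.D.}\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Zett}{\mathfrak{Z}}
\newcommand{\GaB}{\Gamma_{\mathrm{B}}}
\newcommand{\fe}{\varrho}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
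\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{A short proof of the Vlasov limit and its Gaussian fluctuations
for particles coupled to a wave field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In [arXiv:math-ph/0506078], Y.~Elskens, M.~Kiessling and V.~Ricci
obtained the Vlasov limit, a law of large numbers and a central limit
theorem for $N$ extended particles coupled to a scalar wave field.
Here these results are derived from one Gronwall estimate for a
differential equation in a Banach space.
Comparing the $N$-body flow with the Vlasov flow gives the limit,
globally in time.
Comparing it with the Vlasov flow plus its linear response gives the
central limit theorem, with a rate.
\end{abstract}

\section{Introduction}

For smooth pair forces, the passage from Newton's equations to Vlasov's
is classical \cite{BH,Dob,Neu}, and so is the central limit theorem (CLT)
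for the fluctuations \cite{BH}.
Particles which interact through a wave mode were treated in \cite{FE}.
Elskens, Kiessling and Ricci \cite{EKR} then dealt with a full wave
field, in the many-body version of the model of Komech, Spohn and Kunze
\cite{KSK}. Their limit equations are
\begin{align}
 &\partial_t f+v(p)\cdot\partial_x f-(\fe*\nabla\psi)\cdot\partial_p f=0,
 \qquad v(p)=\frac{p}{\sqrt{1+|p|^2}},\label{Vf}\\
 &\partial_t^2\psi=\nabla^2\psi-\fe*\int f\,\dd p,\label{Vpsi}
\end{align}
where $\fe$ is the shape of a particle.
Their main theorem says that $N$-body states which converge initially
converge to a solution of \eqref{Vf}, \eqref{Vpsi} in an exponentially
weighted norm on the whole time axis.\footnote{This is Theorem 4.2 of
\cite{EKR}, which rests on Theorem 3.5 and Proposition 4.1 there. The LLN
is Theorem 4.7 and the CLT is Theorem 4.12. All statement numbers, and our
corrections, refer to the preprint of 2005.}
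It is accompanied by a law of large numbers (LLN) and a CLT.

The limit is obtained in \cite{EKR} from a contraction on curves of
measures and fields. This requires estimates of Kirchhoff's formula, a
second order Gronwall lemma, and a truncation which is removed afterwards.
The CLT requires bounds on higher derivatives of the dynamics with respect
to the initial measure, and an expansion in which pairs of particles are
taken out of the sample.

The closest later work known to us is Golse's \cite{Gol}, on a regularized
Vlasov--Maxwell system; see also \cite{DGV}.
Golse eliminates the field, constructs the characteristics by Picard
iteration in the sup-norm, and extends Dobrushin's coupling estimate to
forces with memory, with constants which depend on the time horizon.
For systems without a field there are several other proofs of the CLT.
One can differentiate the solution with respect to the measure and invoke
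a limit theorem for nonlinear functionals \cite{Tan,CDFM,JT}, use a second
order Poincar\'e inequality \cite{Due}, or pass to the limit in the
rescaled difference of the flows \cite{CRBV}.

Our objective is to obtain both the limit and the fluctuations from the
elementary estimate which compares an exact solution of a differential
equation with an approximate one.
We take as unknown the characteristic flow \emph{together with} the field.
There is then no memory term, and the free waves, being isometries, drop
out of all estimates. The initial measure is a parameter which enters
linearly, and only in the field equation, where sampling errors are
measured in a Hilbert norm.
For the limit, the approximate solution is the Vlasov solution.
For the CLT we add its linear response to the sampling error.
The defect of this corrected solution is bounded by explicit double sums
over the independent initial data, and has mean $O(1/N)$.
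So the $N$-body dynamics is never differentiated, and no tightness argument
or abstract limit theorem is needed.

The ingredients are old, and we claim only their arrangement.
The flow with the measure as a parameter, the splitting \eqref{split} and
the linearized equation go back to the classical works; see also
\cite{Tan,Gol,CRBV}. The use of the free group in the energy space follows
\cite{KSK}, and the energy bound \eqref{apriori} is the one found in
\cite{EKR}. Sampling errors are evaluated along the limit trajectories as
in \cite{Szn}. Proposition \ref{expansion} is an expansion of von Mises'
type \cite{vM}, and Lemma \ref{sampling} is Hoeffding's variance computation
\cite{Hoe}. No result of \cite{EKR} is used in our proofs.

We recover the theorems of \cite{EKR} for a larger class of data, and with
their explicit range of weights (Appendix A.3).
Two assertions there are false as printed and are proved here in corrected
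form: the LLN for arbitrarily dependent particles (Remark \ref{remLLN}),
and differentiability in time in the norm topology (Appendix A.2).

\section{The regularized field \&\ $N$-body problem}

Let $\fe\in C_c^\infty(\RR^3)$ be a radial probability density.
We write $z=(q,p)\in\RR^6$, and $\sigma(g)=\int g\,\dd\sigma$ for a scalar
or vector valued function $g$ and a measure $\sigma$.

\subsection{The dynamical system}

The field $\zeta=(\psi,\varpi)$ belongs to the Hilbert space
$H=\dot H^1(\RR^3)\oplus L^2(\RR^3)$, with
$\norm{\zeta}^2=\norm{\nabla\psi}_{L^2}^2+\norm{\varpi}_{L^2}^2$.
The free wave equation $\dot\zeta=A\zeta:=(\varpi,\nabla^2\psi)$ is solved
by a strongly continuous group $U_t$ of linear isometries of $H$.
An equation $\dot\zeta=A\zeta+\beta$ always stands for Duhamel's formula,
\[
 \zeta_t=U_t\zeta_0+\int_0^tU_{t-s}\beta_s\,\dd s .
\]
The force on a particle, its velocity in phase space, and the source it
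provides are
\[
 G(q,\zeta)=-\!\int\!\fe(x-q)\nabla\psi(x)\,\dd x,\quad
 V(z,\zeta)=\bigl(v(p),G(q,\zeta)\bigr),\quad
 S(z)=\bigl(0,-\fe(\,\cdot-q)\bigr).
\]
The field \&\ $N$-body problem is
\begin{equation}\label{Nbody}
 \dot z_i=V(z_i,\zeta^N),\qquad
 \dot\zeta^N=A\zeta^N+\veps^N_t(S),\qquad
 \veps_t^N=\frac1N\sum_{i=1}^N\delta_{z_i(t)} .
\end{equation}

\subsection{Bounds on the coupling terms}

Put $c_j=\norm{\partial_{x_1}^j\fe}_{L^2}$. By radial symmetry and the
Cauchy--Schwarz inequality, the $j$-th derivatives along any unit vector in
$q$ satisfy
\begin{equation}\label{coupling}
 \norm{\partial_q^jS(z)}\le c_j,\qquad
 |\partial_q^jG(q,\zeta)|\le c_j\norm{\zeta},\qquad j=0,1,2 .
\end{equation}
Moreover, $G$ is linear in $\zeta$, $|v|\le1$, $\Lip(v)=1$, and the second
derivatives of $v$ are bounded.

\section{The regularized Vlasov model}

\subsection{Generalized solutions}

Let $P_1$ be the set of probability measures on $\RR^6$ with finite first
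moment, with the Kantorovich--Rubinstein distance
$W(\tilde\mu,\mu)=\sup\{(\tilde\mu-\mu)(g):\Lip(g)\le1\}$.
A state is a pair $\Zett=(\mu,\zeta)\in\Gamma:=P_1\times H$.
For states and for curves of states we set\footnote{The norm on $H$ used
for this purpose in \cite{EKR} differs from ours by a factor at most
$\sqrt2$.}
\[
 \norm{\tilde\Zett-\Zett}=W(\tilde\mu,\mu)+\norm{\tilde\zeta-\zeta},\qquad
 \norm{\tilde\Zett_.-\Zett_.}_w
 =\sup_{t\in\RR}e^{-w|t|}\norm{\tilde\Zett_t-\Zett_t}.
\]
A \emph{solution} of \eqref{Vf}, \eqref{Vpsi} is a continuous curve in
$\Gamma$ such that
\begin{equation}\label{weak}
 \ddt\mu_t(g)=\mu_t\bigl(V(\cdot,\zeta_t)\cdot\nabla g\bigr)
 \quad\text{for all }g\in C_c^1(\RR^6),\qquad
 \dot\zeta=A\zeta+\mu_t(S).
\end{equation}
Its mass is $1$ by definition. The energy of a state is
\[
 \cE=\mu\Bigl(\sqrt{1+|p|^2}+(\fe*\psi)(q)\Bigr)+\tfrac12\norm{\zeta}^2 .
\]
With $\gamma=\norm{\nabla(\fe*\frac{1}{4\pi|x|})}_{L^2}$, integration by
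parts gives $|\fe*\psi|\le\gamma\norm{\zeta}$. Hence
\begin{equation}\label{coercive}
 \cE\ge1-\gamma\norm{\zeta}+\tfrac12\norm{\zeta}^2
 \ge1-\gamma^2+\tfrac14\norm{\zeta}^2 .
\end{equation}

The data admitted in \cite{EKR} lie in the set $\GaB$ of states for which,
for some $R$, $\mu$ is carried by $\{|q|\le R\}$ and
$\zeta=(-\frac{1}{4\pi|x|},0)$ for $|x|>R$.
On $\GaB$ we define the momentum and the angular momentum,
\[
 \cP=\mu(p)-\int\varpi\nabla\psi\,\dd x,\qquad
 \cJ=\mu(q\times p)-\int\varpi\,x\times\nabla\psi\,\dd x .
\]

\subsection{The Cauchy problem}

\subsubsection{The equation for the flow and the field}

Let $\cB=C_b(\RR^6,\RR^6)\oplus H$, with norm
$\norm{(X,\xi)}=\sup|X|+\norm{\xi}$.
Our unknown is a pair $u=(Z,\zeta)$ in the affine space $(\id,0)+\cB$.
Here $Z(z)$ is the present phase space position of a test particle which
started at $z$. We let $U_t$ act by $U_t(Z,\zeta)=(Z,U_t\zeta)$.
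For a signed measure $\sigma$ on $\RR^6$, always of total variation at most
$3$, consider
\begin{equation}\label{ODE}
 \dot u=Au+F_\sigma(u),\quad u_0=(\id,\zeta_0),\qquad
 F_\sigma(Z,\zeta)=\bigl(V(Z(\cdot),\zeta),\ \sigma(S\circ Z)\bigr).
\end{equation}
A continuous curve $\bar u$ is said to solve the $\sigma$-equation
\emph{with defect $d$} if $\dot{\bar u}=A\bar u+F_\sigma(\bar u)-d$.

\subsubsection{Statement of the results}

We write our estimates for $t\ge0$; those for $t\le0$ are symmetric. Put
\[
 L=L(r)=1+c_0+c_1(r+3).
\]

\begin{Prop}\label{compare}
For every $\zeta_0\in H$, equation \eqref{ODE} has a unique global
solution $u^\sigma$. If $\bar u=(\bar Z,\bar\zeta)$ solves the
$\sigma$-equation with defect $d$, and $\norm{\bar\zeta_s}\le r$ for
$0\le s\le t$, then
\begin{equation}\label{key}
 \norm{u_t^\sigma-\bar u_t}\le e^{Lt}\norm{u_0^\sigma-\bar u_0}
 +\int_0^te^{L(t-s)}\norm{d_s}\,\dd s .
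\end{equation}
\end{Prop}

\begin{Theo}\label{exist}
Every $\Zett_0=(\mu_0,\zeta_0)\in\Gamma$ is the initial state of a unique
global solution, namely $\Zett_t=(\mu_0\circ Z_t^{-1},\zeta_t)$ with
$(Z,\zeta)=u^{\mu_0}$. It conserves the energy, and
\begin{equation}\label{apriori}
 \sup_{t\in\RR}\norm{\zeta_t}\le r:=2\sqrt{\cE(\Zett_0)-1+\gamma^2}.
\end{equation}
If $\Zett_0\in\GaB$, the solution stays in $\GaB$ and conserves $\cP$ and
$\cJ$. If $\mu_0=\veps_0^N$, then $z_i(t)=Z_t(z_i(0))$ and $\zeta_t$ form
the unique solution of \eqref{Nbody}.
\end{Theo}

By \eqref{apriori}, $W(\mu_t,\mu_s)\le(1+c_0r)|t-s|$. So the solution grows
at most linearly and belongs to the weighted spaces of \cite{EKR} for every
$w>0$.

\subsubsection{Proof of Proposition \ref{compare}}

For $h=(X,\xi)\in\cB$, and with $Z^q$ the position part of $Z$, put
\[
 F_\sigma'(u)h=\Bigl(\partial_zV(Z,\zeta)X+\bigl(0,G(Z^q,\xi)\bigr),\
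 \sigma\bigl((S'\circ Z)X\bigr)\Bigr).
\]

\begin{Lemm}\label{taylor}
If $u=(Z,\zeta)$ and $\norm{\zeta}\le r$, then for all $h\in\cB$,
\begin{align}
 \norm{F_\sigma(u+h)-F_\sigma(u)}&\le L\norm{h},\label{lip}\\
 \norm{F_\sigma(u+h)-F_\sigma(u)-F_\sigma'(u)h}
 &\le C(\fe,r)\norm{h}^2 .\label{quad}
\end{align}
\end{Lemm}

\Proof{Lemma \ref{taylor}}
Write $G(q+x,\zeta+\xi)=G(q+x,\zeta)+G(q+x,\xi)$. By \eqref{coupling}, the
last term is at most $c_0\norm{\xi}$, and it differs from $G(q,\xi)$ by at
most $c_1|x|\norm{\xi}$. To $v$, $S$ and $G(\cdot,\zeta)$ apply Taylor's
formula with the bounds \eqref{coupling}.\QED

\Proof{Proposition \ref{compare}}
For $\hat u_t=U_{-t}u_t$, equation \eqref{ODE} is the ordinary differential
equation $\dot{\hat u}=U_{-t}F_\sigma(U_t\hat u)$. Its right-hand side is
continuous. On each set $\{\norm{\zeta}\le r\}$ it is bounded and Lipschitz
in $\hat u$, uniformly in $t$. The Picard--Lindel\"of theorem
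\cite[Ch.~X]{Die} gives a unique solution, which continues as long as
$\norm{\zeta_t}$ stays bounded. Since
$\norm{\zeta_t}\le\norm{\zeta_0}+3c_0|t|$, it is global.

Subtracting the two Duhamel formulas and using \eqref{lip} at the point
$\bar u_s$, we get
\[
 \norm{u^\sigma_t-\bar u_t}\le\norm{u^\sigma_0-\bar u_0}
 +\int_0^t\bigl(L\norm{u^\sigma_s-\bar u_s}+\norm{d_s}\bigr)\dd s .
\]
Gronwall's lemma yields \eqref{key}.\QED

\subsubsection{Proof of Theorem \ref{exist}}

For any continuous curve $\zeta_.$ in $H$, the vector field
$V(\cdot,\zeta_t)$ generates a flow $Z_t$ of diffeomorphisms, by
\eqref{coupling}. The first equation in \eqref{weak} is then equivalent to
$\mu_t=\mu_0\circ Z_t^{-1}$. One implication is the chain rule.
For the other, $g_t=g\circ Z_t^{-1}$ is $C^1$ in $(t,z)$, is supported in a
fixed compact set for bounded $t$, and satisfies
$\partial_tg_t+V\cdot\nabla g_t=0$; so $\mu_t(g_t)$ is constant.
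Thus \eqref{weak} is equivalent to the fixed point equation of \cite{EKR},
and to \eqref{ODE} with $\sigma=\mu_0$. Existence and uniqueness follow from
Proposition \ref{compare}.

For $\mu_0=\veps_0^N$, evaluating \eqref{ODE} at the points $z_i(0)$ gives
\eqref{Nbody}. Conversely, a solution of \eqref{Nbody} solves \eqref{weak},
which determines its field and hence its trajectories.

As for the energy, $U_{-t}\zeta_t$ is $C^1$ with derivative
$U_{-t}\mu_t(S)$. Therefore
\[
 \ddt\tfrac12\norm{\zeta_t}^2=\ddt\tfrac12\norm{U_{-t}\zeta_t}^2
 =\langle\zeta_t,\mu_t(S)\rangle=-\mu_t(\fe*\varpi_t).
\]
Since $\partial_t\psi=\varpi$ as distributions, along each characteristic
\[
 \ddt\Bigl(\sqrt{1+|p|^2}+(\fe*\psi_t)(q)\Bigr)
 =v\cdot G-G\cdot v+(\fe*\varpi_t)(q)=(\fe*\varpi_t)(q).
\]
This is bounded by $c_0\norm{\zeta_t}$. Integrating against $\mu_0$ and
adding the two identities, we find that $\cE$ is constant.
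Now \eqref{coercive} gives \eqref{apriori}.
The assertions about $\GaB$, $\cP$ and $\cJ$ play no part in the estimates
below and are proved in Appendix A.1.\QED

\section{The limit $N\to\infty$}

Fix a solution $\Zett_t=(\mu_t,\zeta_t)$, and let $u=(Z,\zeta)$ be the
corresponding solution of \eqref{ODE}. Let $L=L(r)$, with $r$ from
\eqref{apriori}.

\subsection{The limit of the $N$-body solutions}

\begin{Prop}\label{stable}
Every solution $\tilde\Zett_.$ satisfies, for all $t\in\RR$,
\begin{equation}\label{stab}
 \norm{\tilde\Zett_t-\Zett_t}
 \le(1+c_1|t|)\,e^{L|t|}\,\norm{\tilde\Zett_0-\Zett_0}.
\end{equation}
\end{Prop}

The constants involve the energy of only one of the two solutions.
The main theorem follows at once.

\begin{Theo}\label{limit}
Let $\Zett_t^N=(\veps_t^N,\zeta_t^N)$ be solutions of \eqref{Nbody} with
$\norm{\Zett_0^N-\Zett_0}\to0$. Then for every $w>L$,
\[
 \norm{\Zett^N_.-\Zett_.}_w
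 \le\Bigl(1+\frac{c_1}{w-L}\Bigr)\norm{\Zett^N_0-\Zett_0}\longrightarrow0 .
\]
The limit conserves mass and energy and, if $\Zett_0\in\GaB$, momentum and
angular momentum.
\end{Theo}

\Proof{Theorem \ref{limit}}
By Theorem \ref{exist}, $\Zett^N_.$ is a solution and $\Zett_.$ obeys the
conservation laws. Apply \eqref{stab}.\QED

\Proof{Proposition \ref{stable}}
Let $\tilde u=(\tilde Z,\tilde\zeta)$ correspond to $\tilde\Zett_.$, and put
$W_0=W(\tilde\mu_0,\mu_0)$. Since $\Lip V(\cdot,\zeta_s)\le L$, we have
$\Lip(Z_s)\le e^{Ls}$. The curve $u$ solves the $\tilde\mu_0$-equation with
defect
\[
 d_s=\bigl(0,(\tilde\mu_0-\mu_0)(S\circ Z_s)\bigr).
\]
Pairing with unit vectors of $H$ shows that
$\norm{d_s}\le\Lip(S\circ Z_s)W_0\le c_1e^{Ls}W_0$. So \eqref{key} gives
\begin{equation}\label{flowdiff}
 \sup|\tilde Z_t-Z_t|+\norm{\tilde\zeta_t-\zeta_t}
 \le e^{Lt}\bigl(\norm{\tilde\zeta_0-\zeta_0}+c_1tW_0\bigr).
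\end{equation}
If $\Lip(g)\le1$, then
\begin{equation}\label{split}
 (\tilde\mu_t-\mu_t)(g)
 =\tilde\mu_0(g\circ\tilde Z_t-g\circ Z_t)+(\tilde\mu_0-\mu_0)(g\circ Z_t)
 \le\sup|\tilde Z_t-Z_t|+e^{Lt}W_0 .
\end{equation}
Together, \eqref{flowdiff} and \eqref{split} give \eqref{stab}.\QED

\subsection{Law of large numbers and central limit theorem}

\subsubsection{The law of large numbers}

\begin{Theo}\label{LLN}
Let the data of \eqref{Nbody} be random, with $\zeta_0^N\to\zeta_0$ in
probability. Suppose that
\begin{equation}\label{lln}
 \frac1N\sum_{i=1}^Ng(z_i(t))\longrightarrow\mu_t(g)
 \quad\text{in probability, for every Lipschitz }g,
\end{equation}
holds at $t=0$. Then $\norm{\Zett^N_.-\Zett_.}_w\to0$ in probability for
$w>L$, and \eqref{lln} holds for all $t$.
The hypothesis at $t=0$ is satisfied if the $z_i(0)$ are pairwise
independent with a common law $\mu_0^N\in P_1$, and
$W(\mu_0^N,\mu_0)\to0$.
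\end{Theo}

\Proof{Theorem \ref{LLN}}
Convergence in $(P_1,W)$ is equivalent to weak convergence together with
convergence of the integral of $|z|$ \cite[Theorem 6.9]{Vil}.
It can therefore be tested on a sequence $g_1,g_2,\dots$ of Lipschitz
functions, consisting of $|z|$ and a uniformly dense sequence in $C_c^1$.
Consequently each $W$-ball about $\mu_0$ contains a set
$\{\mu\in P_1:|(\mu-\mu_0)(g_k)|<1/n\text{ for }k\le n\}$.
So the hypothesis gives $W(\veps_0^N,\mu_0)\to0$ in probability, and
\eqref{stab} applies.

For the last assertion, truncate $g$ at the levels $\pm M$ and compute a
variance, to get
\[
 \EE\,|\veps_0^N(g)-\mu_0^N(g)|
 \le MN^{-1/2}+2\mu_0^N\bigl((|g|-M)_+\bigr).
\]
As $g$ and $(|g|-M)_+$ are Lipschitz, their $\mu_0^N$-integrals converge to
their $\mu_0$-integrals. Let $N\to\infty$ and then $M\to\infty$.\QED

\begin{Rema}\label{remLLN}
Theorem 4.7 of \cite{EKR} assumes only that the common law of the $z_i(0)$
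converges. This does not suffice: if all $z_i(0)$ equal one nonconstant
random variable, \eqref{lln} fails at $t=0$. Our hypothesis is the case
$t=0$ of the conclusion, so it cannot be weakened.
\end{Rema}

\subsubsection{The central limit theorem}

As in \cite{EKR}, the initial points $y_i=z_i(0)$ are now independent with
law $\mu:=\mu_0$, and the initial field is $\zeta_0$ for every $N$. Put
\[
 \nu_N=\veps_0^N-\mu,\qquad
 \Delta^N_t=\sqrt N\,\bigl(u_t^{\mu+\nu_N}-u_t\bigr)\in\cB .
\]
By \eqref{flowdiff}, $\Delta^N$ depends continuously on $y_1,\dots,y_N$.
For $h=(X,\xi)\in\cB$ write $h(z)=(X(z),\xi)$, a point of the Hilbert space
$\RR^6\oplus H$. Then $\Delta_t^N(z)$ is the joint fluctuation of a test
particle and the field which is studied in \cite{EKR}.

Fix $T>0$. From here on, $C$ denotes constants which depend only on $\fe$,
$r$ and $T$. For $\beta$ in the Hilbert space $\cK=L^2([-T,T],H)$, let
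$h=\cR\beta$ be the solution of the linearized equation
\begin{equation}\label{linear}
 \dot h=Ah+F_\mu'(u)h+(0,\beta),\qquad h_0=0 .
\end{equation}
The operator $F_\mu'(u_t)$ is continuous in $t$ and has norm at most $L$.
So Picard iteration and Gronwall's lemma show that
$\cR:\cK\to C([-T,T],\cB)$ is a well defined linear map of norm at most $C$.
The source due to a particle started at $y$, and the response to it, are
\[
 a_t^y=S(Z_t(y)),\qquad D^y=(X^y,\xi^y):=\cR a^y .
\]
Both are continuous in $y$ and bounded by $C$, and $D_t^y$ does not depend
on the choice of $T\ge|t|$. In expressions such as $\nu(D_t)$, the variable
of integration is $y$.

\begin{Theo}\label{CLT}
\textup{(a)} $D$ is the Gateaux derivative of the dynamics with respect to
the initial measure:
$\frac{\dd}{\dd s}u_t^{\mu+s\nu}\big|_{s=0}=\nu(D_t)$ for every finite signed
measure $\nu$.

\smallskip\noindent
\textup{(b)} We have
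\begin{equation}\label{remainder}
 \EE\sup_{|t|\le T}\Bigl\|\Delta_t^N
 -\frac1{\sqrt N}\sum_{i=1}^N\bigl(D_t^{y_i}-\mu(D_t)\bigr)\Bigr\|
 \le\frac{C}{\sqrt N}.
\end{equation}
\textup{(c)} For $k=1,\dots,K$, let $|t_k|\le T$, $z_k\in\RR^6$ and
$\theta_k\in\RR^6\oplus H$, with $\sum_k\norm{\theta_k}\le M$. Then
\begin{equation}\label{charfun}
 \EE\exp\Bigl(\mathrm i\sum_k\langle\theta_k,\Delta^N_{t_k}(z_k)\rangle\Bigr)
 =\exp\Bigl(-\frac12\sum_{k,l}\langle\theta_k,Q_{kl}\theta_l\rangle\Bigr)
 +O(N^{-1/2}),
\end{equation}
where the implied constant depends only on $\fe,r,T,M$, and
\[
 Q_{kl}=\mu\bigl(D_{t_k}(z_k)\otimes D_{t_l}(z_l)\bigr)
 -\mu\bigl(D_{t_k}(z_k)\bigr)\otimes\mu\bigl(D_{t_l}(z_l)\bigr).
\]
\textup{(d)} Let $\varphi$ be the centered Gaussian random measure (in the
mean square sense) with
$\EE[\varphi(I)\varphi(J)]=\mu(I\cap J)-\mu(I)\mu(J)$.
The limit process is represented by
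$\eta_t(z)=\int D_t^y(z)\,\varphi(\dd y)$, and it solves \eqref{linear} with
$\beta=\int a^y\,\varphi(\dd y)$.
\end{Theo}

The proof rests on a deterministic estimate. It involves the $H$-valued
kernel
\[
 b_t(y,y')=S'(Z_t(y))\,X_t^{y'}(y),
\]
which is continuous and bounded by $C$.

\begin{Prop}\label{expansion}
For every signed measure $\nu$ of total variation at most $2$,
\begin{equation}\label{expand}
 \sup_{|t|\le T}\norm{u_t^{\mu+\nu}-u_t-\nu(D_t)}
 \le C\int_{-T}^T\Bigl(\norm{\nu(a_t)}^2
 +\norm{(\nu\otimes\nu)(b_t)}\Bigr)\dd t .
\end{equation}
\end{Prop}

\Proof{Proposition \ref{expansion}}
Let $\sigma=\mu+\nu$ and $h=\nu(D)=\cR\,\nu(a)$. Then
\begin{equation}\label{hbound}
 \sup_{|t|\le T}\norm{h_t}^2\le C\int_{-T}^T\norm{\nu(a_t)}^2\,\dd t .
\end{equation}
In particular the field component of $\bar u=u+h$ is bounded by $C$.
Since the measure enters $F$ linearly,
\[
 F_\sigma(u)=F_\mu(u)+\bigl(0,\nu(a)\bigr),\qquad
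 F_\sigma'(u)h=F_\mu'(u)h+\bigl(0,(\nu\otimes\nu)(b)\bigr).
\]
Adding the equations for $u$ and $h$ thus gives
$\dot{\bar u}=A\bar u+F_\sigma(u)+F_\mu'(u)h$.
In other words, $\bar u$ solves the $\sigma$-equation with defect
\[
 d=\bigl[F_\sigma(u+h)-F_\sigma(u)-F_\sigma'(u)h\bigr]
 +\bigl(0,(\nu\otimes\nu)(b)\bigr).
\]
By \eqref{quad}, the square bracket has norm at most $C\norm{h}^2$.
As $\bar u_0=u_0^\sigma$, \eqref{key} and \eqref{hbound} give
\eqref{expand}.\QED

The kernels $a$ and $b$ do not depend on the sample. Hence the following
lemma suffices to estimate the right-hand side of \eqref{expand}.

\begin{Lemm}\label{sampling}
If $b$ is a bounded continuous function on $\RR^6\times\RR^6$ with values
in a Hilbert space, then
$\EE\norm{(\nu_N\otimes\nu_N)(b)}\le7N^{-1}\sup\norm{b}$.
\end{Lemm}

\Proof{Lemma \ref{sampling}}
We have $(\nu_N\otimes\nu_N)(b)=N^{-2}\sum_{i,j}b_{ij}$, where
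$b_{ij}=((\delta_{y_i}-\mu)\otimes(\delta_{y_j}-\mu))(b)$ has norm at most
$4\sup\norm{b}$. If one of the indices $i,j,k,l$ differs from the other
three, integration over the corresponding variable shows that
$\EE\langle b_{ij},b_{kl}\rangle=0$. At most $3N^2$ quadruples remain, so
the second moment is at most $48N^{-2}\sup\norm{b}^2$.\QED

\Proof{Theorem \ref{CLT}}
(a) With $s\nu$ in place of $\nu$, the right-hand side of \eqref{expand} is
$O(s^2)$.

(b) Take $\nu=\nu_N$ in \eqref{expand}. Apply Lemma \ref{sampling} to $b_t$
and to the scalar kernel $\langle a_t^y,a_t^{y'}\rangle$, whose
$\nu_N\otimes\nu_N$-integral is $\norm{\nu_N(a_t)}^2$.
The right-hand side of \eqref{expand} then has mean at most $C/N$.
Multiply by $\sqrt N$.

(c) Put $Y(y)=\sum_k\langle\theta_k,D^y_{t_k}(z_k)-\mu(D_{t_k}(z_k))\rangle$.
Then $|Y|\le CM$, $\mu(Y)=0$, and
$\mu(Y^2)=\sum_{k,l}\langle\theta_k,Q_{kl}\theta_l\rangle$.
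By \eqref{remainder} and independence, the left-hand side of
\eqref{charfun} is within $CM/\sqrt N$ of
$[\mu(e^{\mathrm iY/\sqrt N})]^N$. Taylor's formula gives
\[
 \mu\bigl(e^{\mathrm iY/\sqrt N}\bigr)=e^{-\mu(Y^2)/(2N)}+O(N^{-3/2}).
\]
Since $\alpha\mapsto\alpha^N$ is $N$-Lipschitz on the closed unit disc,
\eqref{charfun} follows.

(d) Let $(e_n)$ be an orthonormal basis of the functions of mean zero in
$L^2(\mu)$, and let $\chi_n$ be independent standard normal variables.
For a square integrable $g$ with values in a separable Hilbert space, the
integral against $\varphi$ is realized by
$\varphi(g)=\sum_n\chi_n\,\mu(e_ng)$. By Parseval's identity the series
converges in mean square, and defines a centered Gaussian family with
covariance $\mu(g\otimes\tilde g)-\mu(g)\otimes\mu(\tilde g)$.
Set $\eta=\cR\,\varphi(a)$, which solves \eqref{linear} by definition.
The bounded linear map $\beta\mapsto(\cR\beta)_t(z)$ can be applied to the
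series term by term, so $\eta_t(z)=\varphi(D_t(z))$.
This process is centered Gaussian with covariance $Q$, as
\eqref{charfun} requires.\QED

\section*{Appendix}

\subsection*{A.1\ \ Conservation of momentum and angular momentum}

Let $\kappa(x)=e+\omega\times x$ with $e,\omega\in\RR^3$, and let
$\Pi(\zeta)=-\int\varpi\,\kappa\cdot\nabla\psi\,\dd x$. Then
\[
 e\cdot\cP+\omega\cdot\cJ=\mu\bigl(\kappa(q)\cdot p\bigr)+\Pi(\zeta).
\]
Let $H_R$ be the affine space of fields equal to $(-\frac1{4\pi|x|},0)$ for
$|x|>R$. On $H_R$, $\Pi$ is the restriction of a bounded quadratic form.
Since waves travel with speed $1$ and $1/|x|$ is harmonic away from $0$, we
have $U_tH_R\subset H_{R+|t|}$.

The free evolution conserves $\Pi$. Indeed, for smooth data in $H_R$,
\[
 \partial_t(\varpi\,\kappa\cdot\nabla\psi)
 =\Div\Bigl[(\kappa\cdot\nabla\psi)\nabla\psi
 +\tfrac12\bigl(\varpi^2-|\nabla\psi|^2\bigr)\kappa\Bigr],
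\]
and the square bracket is $O(|x|^{-3})$. General data in $H_R$ are limits of
their radial mollifications, which lie in $H_{R+1}$ by the mean value
property.

Now let $\Zett_0\in\GaB$. As $|v|\le1$, the measure $\mu_t$ is carried by
$\{|q|\le R+|t|\}$. Hence, for bounded $t$, the $C^1$ curve
$U_{-t}\zeta_t=\zeta_0+\int_0^tU_{-s}\mu_s(S)\,\dd s$ stays in some
$H_{R'}$, and $\Zett_t\in\GaB$. Using the invariance of $\Pi$ twice,
\[
 \ddt\Pi(\zeta_t)=\ddt\Pi(U_{-t}\zeta_t)
 =\frac{\dd}{\dd s}\Pi\bigl(\zeta_t+s\mu_t(S)\bigr)\Big|_{s=0}
 =\iint\fe(x-q)\,\kappa(x)\cdot\nabla\psi_t(x)\,\dd x\,\mu_t(\dd z).
\]
Because $v(p)$ is parallel to $p$, we also have
$\ddt\mu_t(\kappa(q)\cdot p)=\mu_t(\kappa(q)\cdot G(q,\zeta_t))$.
The sum of the two derivatives is
\[
 \iint\fe(x-q)\,\bigl(\omega\times(x-q)\bigr)\cdot\nabla\psi_t(x)\,
 \dd x\,\mu_t(\dd z).
\]
It vanishes, since $\fe(x)\,\omega\times x$ has compact support and no
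divergence.\QED

\subsection*{A.2\ \ Differentiability in time}

In \cite{EKR} it is asserted that $t\mapsto\Zett_t$ is $C^1$ in norm
whenever $\psi_0\in\dot H^1\cap\dot H^2$. There are two obstructions.
First, $\partial_t\psi=\varpi$ forces $\varpi_0\in H^1$.
Second, if $\mu_t=\delta_{z(t)}$ with $\dot z(0)\ne0$, the Lipschitz
function $g=|\cdot-z(0)|$ gives $\mu_t(g)=|z(t)-z(0)|$, which has no
derivative at $t=0$. The correct statement is the following.

\medskip\noindent
{\sc Lemma A1:}
{\itshape \textup{(a)} For every solution, and every $g\in C^1$ with bounded
gradient, $t\mapsto\mu_t(g)$ is $C^1$ and satisfies \eqref{weak}.
\textup{(b)} If $\psi_0\in\dot H^1\cap\dot H^2$ and $\varpi_0\in H^1$, then
$\zeta_.\in C^1(\RR,H)$.
\textup{(c)} If $\mu_0$ has a density $f_0$, then $\mu_t$ has the density
$f_t=f_0\circ Z_t^{-1}$, and $t\mapsto\mu_t-\mu_0$ is $C^1$ in the completion
of the span of $P_1-P_1$ for the norm defined by $W$.}

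\Proof{Lemma A1}
(a) Differentiate $\mu_0(g\circ Z_t)$ under the integral.

(b) The hypothesis says that $\zeta_0$ is in the domain of $A$, so
$U_t\zeta_0$ is $C^1$. So is $\int_0^tU_s\,\mu_{t-s}(S)\,\dd s$, because
$t\mapsto\mu_t(S)=\mu_0(S\circ Z_t)$ is $C^1$ in $H$.

(c) Since $\Div_zV=0$, the flow preserves Lebesgue measure. This gives the
formula for $f_t$. Approximating $f_0$ by functions in $C_c$, we see that
$j_t=f_tV(\cdot,\zeta_t)$ is continuous in $L^1$.
The map $j\mapsto-\Div j$ extends from $C_c^\infty$ to a contraction of
$L^1$ into the completion, where it acts on Lipschitz functions by
$g\mapsto\int j\cdot\nabla g$. By (a), the identity
$\mu_t-\mu_0=-\int_0^t\Div j_s\,\dd s$ holds when tested on smooth Lipschitz
functions. By mollification and dominated convergence it holds on all
Lipschitz functions, hence in the completion.\QED

\subsection*{A.3\ \ The size of the weight}

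A change of norm recovers the explicit range $w\ge2\bar w$ in Proposition
4.1 of \cite{EKR}. Let $\lambda>0$ satisfy
\begin{equation}\label{lambda}
 c_1r+c_0c_1/\lambda\le\lambda^2 .
\end{equation}
Give $\RR^6$ the norm $\lambda|q|+|p|$, and $\cB$ the norm
$\lambda\sup|X^q|+\sup|X^p|+c_0\lambda^{-1}\norm{\xi}$, for which $U_t$ is
still an isometry. If $\sigma$ is a probability measure, the left-hand side
of \eqref{lip} is now at most
\[
 \lambda\sup|X^p|+(c_1r+c_0c_1/\lambda)\sup|X^q|+c_0\norm{\xi}
 \le\lambda\norm{h}.
\]
Likewise $\Lip V(\cdot,\zeta_t)\le\lambda$. The proof of Proposition
\ref{stable} therefore gives \eqref{stab} with the factor
$C(\fe,\lambda)(1+|t|)e^{\lambda|t|}$.

The number $\bar w$ is defined in \cite{EKR} by conditions which imply, for
every solution in the family considered there,
\[
 \sqrt{2|\operatorname{supp}\fe|}\,\Lip(\fe)\,r\le\bar w^2,\qquad
 \sup|\partial_{x_1}^2(\fe*\fe)|\le\bar w^2,\qquad
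 \Bigl(1+\frac1{2\bar w}\Bigr)\frac{5c_0}{8\bar w}\le\frac12 .
\]
Since $|\partial_{x_1}^2(\fe*\fe)(0)|=c_1^2$, these give $c_1r\le\bar w^2$,
$c_1\le\bar w$ and $c_0\le\frac85\bar w^2$.
As $1+\frac{16}{15}<\frac94$, \eqref{lambda} holds with
$\lambda=\frac32\bar w$. Hence
$\norm{\tilde\Zett_.-\Zett_.}_w\le C(\fe,\bar w)\norm{\tilde\Zett_0-\Zett_0}$
for all $w\ge2\bar w$.

\begin{thebibliography}{CDFM}

\bibitem[BH]{BH} W. Braun and K. Hepp,
\textit{The Vlasov dynamics and its fluctuations in the $1/N$ limit of
interacting classical particles},
Commun. Math. Phys. \textbf{56}, 101--113 (1977).

\bibitem[CRBV]{CRBV} Z. Chen, G.M. Rotskoff, J. Bruna and E. Vanden-Eijnden,
\textit{A dynamical central limit theorem for shallow neural networks},
arXiv:2008.09623.

\bibitem[CDFM]{CDFM} M. Coghi, J.-D. Deuschel, P.K. Friz and M. Maurelli,
\textit{Pathwise McKean--Vlasov theory with additive noise},
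arXiv:1812.11773.

\bibitem[DGV]{DGV} S. De Bi\`evre, T. Goudon and A. Vavasseur,
\textit{Particles interacting with a vibrating medium: existence of
solutions and convergence to the Vlasov--Poisson system},
SIAM J. Math. Anal. \textbf{48}, 3984--4020 (2016).

\bibitem[Die]{Die} J. Dieudonn\'e,
\textit{Foundations of Modern Analysis}, Academic Press (1960).

\bibitem[Dob]{Dob} R.L. Dobrushin, \textit{Vlasov equations},
Funct. Anal. Appl. \textbf{13}, 115--123 (1979).

\bibitem[Due]{Due} M. Duerinckx,
\textit{On the size of chaos via Glauber calculus in the classical
mean-field dynamics}, arXiv:1912.01366.

\bibitem[EKR]{EKR} Y. Elskens, M.K.-H. Kiessling and V. Ricci,
\textit{The Vlasov limit and its fluctuations for a system of particles
which interact by means of a wave field}, arXiv:math-ph/0506078 (2005).
See also \textit{The Vlasov limit for a system of particles which interact
with a wave field}, Commun. Math. Phys. \textbf{285}, 673--712 (2009).

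\bibitem[FE]{FE} M.-C. Firpo and Y. Elskens,
\textit{Kinetic limit of $N$-body description of wave-particle
self-consistent interaction},
J. Stat. Phys. \textbf{93}, 193--209 (1998).

\bibitem[Gol]{Gol} F. Golse,
\textit{The mean-field limit for a regularized Vlasov--Maxwell dynamics},
Commun. Math. Phys. \textbf{310}, 789--816 (2012); arXiv:1111.1466.

\bibitem[Hoe]{Hoe} W. Hoeffding,
\textit{A class of statistics with asymptotically normal distribution},
Ann. Math. Statist. \textbf{19}, 293--325 (1948).

\bibitem[JT]{JT} B. Jourdain and A. Tse,
\textit{Central limit theorem over non-linear functionals of empirical
measures with applications to the mean-field fluctuation of interacting
diffusions}, arXiv:2002.01458.

\bibitem[KSK]{KSK} A. Komech, H. Spohn and M. Kunze,
\textit{Long-time asymptotics for a classical particle interacting with a
scalar wave field}, Commun. PDE \textbf{22}, 307--335 (1997).

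\bibitem[vM]{vM} R. von Mises,
\textit{On the asymptotic distribution of differentiable statistical
functions}, Ann. Math. Statist. \textbf{18}, 309--348 (1947).

\bibitem[Neu]{Neu} H. Neunzert,
\textit{An introduction to the nonlinear Boltzmann--Vlasov equation},
in: Lecture Notes in Math. \textbf{1048}, 60--110, Springer (1984).

\bibitem[Szn]{Szn} A.-S. Sznitman,
\textit{Topics in propagation of chaos},
in: Lecture Notes in Math. \textbf{1464}, 165--251, Springer (1991).

\bibitem[Tan]{Tan} H. Tanaka,
\textit{Limit theorems for certain diffusion processes with interaction},
in: Stochastic Analysis (Katata/Kyoto, 1982), 469--488,
North-Holland (1984).

\bibitem[Vil]{Vil} C. Villani,
\textit{Optimal Transport: Old and New}, Springer (2009).

\end{thebibliography}

\end{document}
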